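\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\H{\mathcal{H}}
\def\C{\mathbb{C}}
\def\id{\mathbf{1}}
\def\bx{\square}
\def\la{\lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title{Affine Yangians from Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
The algebra of Heisenberg diagrams on a strip with reflecting walls is shown, at every positive level, to be a central reduction of the affine Yangian of $\mathfrak{gl}_1$ with parameters $(2,-1,-1)$. It acts on the endomorphism rings of certain modules over degenerate cyclotomic Hecke algebras. We identify these rings with the equivariant cohomology of instanton moduli spaces, for a torus which scales the symplectic form.
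\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symmetric groups give rise to symmetric functions in two classical ways. The center of $\C[S_n]$ leads to Schur functions. The endomorphism ring of the $S_{2n}$-module spanned by perfect matchings leads to zonal polynomials \cite[Chapter VII]{Mac}. These are the Jack functions with parameters $1$ and $2$.

The symmetry algebra of Jack functions is the affine Yangian $Y_{h_1,h_2,h_3}$ of $\mathfrak{gl}_1$, where $h_1+h_2+h_3=0$ and the Jack parameter is $-h_1/h_2$. It was introduced by Schiffmann--Vasserot \cite{SV} and Maulik--Okounkov \cite{MO} in their work on the AGT conjecture, and presented by generators and relations in \cite{AS,T}. When $h_1h_2h_3=0$ its defining relations involve only commutators, and it reduces to the enveloping algebra $W_{1+\infty}$.

Cautis, Lauda, Licata and Sussan \cite{CLLS} obtained this degenerate case from Khovanov's Heisenberg category \cite{K}. They showed that the trace of the category, which is the algebra of its diagrams on an annulus, is a central reduction of $W_{1+\infty}$. The algebras attached since then to traces of twisted, Frobenius and quantum Heisenberg categories \cite{OR,RS,CLLSS,MoS} also come from Lie algebras or superalgebras. The Jack inner product was given a graphical meaning in \cite{LRS}. As far as we know, however, no affine Yangian with $h_1h_2h_3\neq0$ has been obtained from a Heisenberg category.

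We obtain one by keeping the category and changing the surface. Let $\H_r$ be the Heisenberg category of level $r\geq1$ \cite{MS,B}, with generating objects $\P$ (induction) and $\Q$ (restriction). We introduce a boundary condition for $\H_r$, which we call a \emph{mirror}. It is an object $M$ of a module category with a map $\P\P M\to M$, subject to three local relations, whose mate $\P M\to\Q M$ is invertible. Graphically, it is a wall on which strands end in pairs. Diagrams in a strip between two such walls form an algebra $\St(\H_r)$ under stacking.

\begin{theorem}\label{thm:main}
For every $r\geq1$ there is an isomorphism of algebras
\[
\St(\H_r)\;\cong\;Y_{2,-1,-1}/(\psi_0-r/2),
\]
where $\psi_0$ is a central generator. Hence $Y_{2,-1,-1}$ acts on $\End(M)$ for every mirror $M$ in every $\H_r$-module category.
\end{theorem}

The cubic relations of the Yangian are not put in by hand, and neither are its parameters. The relations of a mirror are modeled on elementary properties of perfect matchings.

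Mirrors exist in all the basic module categories. Let $H_n^u$ be the degenerate cyclotomic Hecke algebra with parameters $u=(u_1,\dots,u_r)$. Let $B_n\subset S_{2n}$ be the stabilizer of the matching $\{1,2\},\{3,4\},\dots$. Define $M_n^u$ to be the $H^u_{2n}$-module generated by a vector $v$ with relations
\begin{equation}\label{eq:Mn}
bv=v\quad(b\in B_n),\qquad x_{2i}v=(x_{2i-1}+1)v\quad(1\le i\le n).
\end{equation}
Let $\mathfrak M(r,n)$ be the moduli space of framed torsion free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=n$. The torus $T=\C^*\times(\C^*)^r$ acts on it. The first factor acts on $\C^2$ with weights $(2,-1)$, and the second changes the framing. Write $H_T^*(\mathrm{pt})=\C[\hbar,u_1,\dots,u_r]$.

\begin{theorem}\label{thm:geom}
Let $u\in\C^r$ be arbitrary. Then $\dim M_n^u=r^n(2n-1)!!$, the sum $\bigoplus_nM_n^u$ is a mirror, and there is a ring isomorphism
\[
\End_{H_{2n}^u}(M_n^u)\;\cong\;H_T^*(\mathfrak M(r,n))\big|_{\hbar=1,\,u}.
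\]
Every endomorphism of $M_n^u$ is given by a symmetric polynomial in $x_1,\dots,x_{2n}$.
\end{theorem}

For the weights $(1,-1)$, Shan, Varagnolo and Vasserot \cite{SVV} described the equivariant cohomology of $\mathfrak M(r,n)$ through the center of $H_n^u$. The case $r=1$ goes back to \cite{LS,V}. Theorem \ref{thm:geom} is the counterpart for a torus which does not preserve the symplectic form. For $r=1$ it amounts to known facts on zonal polynomials and Hilbert schemes \cite{Mac,LQW}, and the isomorphism between induced and restricted matching modules is classical (see \cite[Section 2]{Sr}). Thibon \cite{Th} has recently studied multiplication operators on Jack deformations of class algebras by means of the algebra of \cite{SV}.

The plan of the proof of Theorem \ref{thm:main} is borrowed from \cite{CLLS} and \cite[Appendix F]{SV}: we bound both algebras from above and compare them in a faithful representation. Defining a mirror by inverting a single morphism follows Brundan's treatment of $\H_r$ \cite{B}. Our count of endomorphisms is modeled on his computation of the center of $H_n^u$ \cite{B0}.

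\subsection{Further directions}
We reach the Jack parameter $2$, and not a general one. We do not know whether any other generic member of the family $Y_{h_1,h_2,h_3}$ arises from a boundary condition for $\H_r$. It is natural to expect that mirrors for quantum Heisenberg categories give the elliptic Hall algebra with parameters $(q^2,q^{-1},q^{-1})$, but we do not prove this.

\subsection{Outline}
Section \ref{sec:H} collects the facts about $\H_r$ that we use. Section \ref{sec:Y} gives a spanning set for the Yangian and shows that the corresponding operators on multipartitions are independent. Section \ref{sec:St} treats mirrors and proves the two theorems.

\section{The Heisenberg category $\H_r$}\label{sec:H}

\subsection{Generators and relations}
We use the conventions of \cite{B}, where $\H_r$ is called $\mathcal{H}eis_{-r}$. It is the strict $\C$-linear monoidal category generated by objects $\P,\Q$ and morphisms
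\[
x:\P\to\P,\qquad s:\P\P\to\P\P,\qquad c:\id\to\Q\P,\qquad d:\P\Q\to\id .
\]
Strands are numbered from the right. The dots $x_i$ and crossings $s_i$ on $\P^n$ satisfy the relations of the degenerate affine Hecke algebra $DH_n$, with $x_{i+1}s_i=s_ix_i+1$. The morphisms $c$ and $d$ form an adjunction. Finally, if $t:\P\Q\to\Q\P$ is the mate of $s$, then
\begin{equation}\label{eq:inv}
\big[\,t\ \ c\ \ (\Q x)c\ \cdots\ (\Q x^{r-1})c\,\big]:\ \P\Q\oplus\id^{\oplus r}\longrightarrow\Q\P
\end{equation}
is required to be invertible.

The first and last components of the inverse are written $t':\Q\P\to\P\Q$ and $d':\Q\P\to\id$. In particular $t't=1$ and $d't=0$. The cap $d'$ is part of a second adjunction, with cup $c':\id\to\P\Q$. These data make $\H_r$ strictly pivotal, and $t'$ is the other sideways rotation of $s$. So diagrams may be manipulated by isotopy. We write $y$ and $\bar s$ for the dot and crossing on downward strands. For a word $X$ in $\P,\Q$ we write $\tau_X:\P\P X\to X\P\P$ for the block crossing built from $s$ and $t$.

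\subsection{Bubbles and bases}
Put $\tilde c_k=d'(\Q x^k)c$ and $c_k=d(x^k\Q)c'$. By \cite{B}, the center $Z_r=\End(\id)$ is the polynomial ring in the coefficients $o_1,o_2,\dots$ of a series $O(z)=z^r+o_1z^{r-1}+\cdots$, and
\begin{equation}\label{eq:bubbles}
\tilde c_k=[z^{-k-1}]\,O(z)^{-1},\qquad c_k=-[z^{-k-1}]\,O(z).
\end{equation}
Khovanov's calculus is the case $r=1$, $o_1=0$. Define $\psi_k\in Z_r$ by
\begin{equation}\label{eq:psi}
\frac{O(z+1)}{O(z)}=1+2\sum_{k\ge0}\psi_kz^{-k-1}.
\end{equation}
Then $\psi_0=r/2$, and for $k\ge1$ the element $2\psi_k+ko_k$ is a polynomial in $o_1,\dots,o_{k-1}$. Thus $Z_r=\C[\psi_1,\psi_2,\dots]$.

\begin{theorem}[\cite{K,MS,B}]\label{thm:basis}
Let $X,Y$ be words in $\P,\Q$. For each oriented matching of their letters choose a reduced diagram, and choose a point on each of its strands. The diagrams obtained by placing dots at these points form a basis of $\Hom(X,Y)$ over $Z_r$, acting on the right.
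\end{theorem}

In particular, a bubble can be moved across a strand at the cost of dots and other bubbles.

We will choose the reduced diagrams as follows. Suppose $Y=Y_1Y_2$, where one factor is a power of $\P$ and the other a power of $\Q$. Suppose a matching has a \emph{cup}, that is, it pairs two letters of $Y$. Take the cup whose end in $Y_1$ is rightmost. No strand has both ends between the ends of this cup, so the cup can be drawn above the rest of the diagram without double crossings. The basis elements for this matching then have the form
\begin{equation}\label{eq:cupform}
(w_1\otimes w_2)\circ(1\otimes\text{dotted cup}\otimes1)\circ g,
\end{equation}
where $w_i$ permutes the letters of $Y_i$ and the cup joins the last letter of $Y_1$ to the first letter of $Y_2$.

\subsection{Cyclotomic Hecke algebras}
Let $H_n^u$ be the quotient of $DH_n$ by the relation $\prod_a(x_1-u_a)=0$. The category $\H_r$ acts on $\prod_nH^u_n\text{-mod}$, with $\P$ acting by induction and $\Q$ by restriction \cite{MS,B}. Dots and crossings act on induced modules by right multiplication, and $c,d$ give Frobenius reciprocity. The algebra $H^u_{n+1}$ is free over $H^u_n$ of rank $r(n+1)$.

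Over $\mathbb K=\C(u_1,\dots,u_r)$ the algebra $H_n^u$ is split semisimple. Its simple modules $S^\mu$ are indexed by $r$-multipartitions of $n$. The box in row $i$ and column $j$ of component $a$ has \emph{content} $u_a+j-i$. The module $S^\mu$ has a basis $v_{\mathsf t}$ indexed by standard tableaux, in which $x_i$ acts by the content of the box containing $i$, and
\begin{equation}\label{eq:semi}
s_iv_{\mathsf t}=\gamma^{-1}v_{\mathsf t}+(1+\gamma^{-1})v_{s_i\mathsf t}.
\end{equation}
Here $\gamma$ is the eigenvalue of $x_{i+1}-x_i$, and $v_{s_i\mathsf t}=0$ if $s_i\mathsf t$ is not standard \cite{AMR,KR}. By \cite[Section 4]{BSW}, the series $O(z)$ acts on $S^\mu$ by
\begin{equation}\label{eq:Omu}
O_\mu(z)=\frac{\prod_{\bx\text{ addable}}(z-\mathrm{content}(\bx))}{\prod_{\bx\text{ removable}}(z-\mathrm{content}(\bx))}.
\end{equation}

\section{The affine Yangian}\label{sec:Y}

\subsection{A spanning set}
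We follow \cite[Section 1.3]{T}. For $(h_1,h_2,h_3)=(2,-1,-1)$ the elementary symmetric functions are $\sigma_2=-3$ and $\sigma_3=2$. For sequences $a_i,b_j$ put
\begin{multline*}
R_{ij}(a,b)=[a_{i+3},b_j]-3[a_{i+2},b_{j+1}]+3[a_{i+1},b_{j+2}]-[a_i,b_{j+3}]\\
+\sigma_2\big([a_{i+1},b_j]-[a_i,b_{j+1}]\big).
\end{multline*}
The algebra $Y=Y_{2,-1,-1}$ has generators $e_k,f_k,\psi_k$ for $k\ge0$, and relations
\begin{gather}
[\psi_i,\psi_j]=0,\qquad [e_i,f_j]=\psi_{i+j},\label{Y1}\\
\psi_0,\psi_1\text{ are central},\qquad[\psi_2,e_j]=2e_j,\qquad[\psi_2,f_j]=-2f_j,\label{Y2}\\
R_{ij}(a,e)=\sigma_3(a_ie_j+e_ja_i)\qquad(a=e,\psi),\label{Y3}\\
R_{ij}(a,f)=-\sigma_3(a_if_j+f_ja_i)\qquad(a=f,\psi),\label{Y4}\\
\textstyle\sum_{\pi\in S_3}[a_{i_{\pi(1)}},[a_{i_{\pi(2)}},a_{i_{\pi(3)}+1}]]=0\qquad(a=e,f).\label{Y5}
\end{gather}
For $a\ge1$ and $k\ge0$ set
\[
e_{a,k}=(\ad e_0)^{a-1}e_{a+k-1},\qquad f_{a,k}=(\ad f_0)^{a-1}f_{a+k-1}.
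\]
Fix a total order on the pairs $(a,k)$. A \emph{standard monomial} is a product $e_I\,\beta\, f_J$, where $e_I$ and $f_J$ are ordered monomials in the $e_{a,k}$ and the $f_{a,k}$, and $\beta$ is a monomial in $\psi_1,\psi_2,\dots$.

Statements like the next one are proved in \cite{SV,T} for generic or formal parameters. We give a direct proof since our parameters are special.

\begin{proposition}\label{prop:Yspan}
The standard monomials span $Y/(\psi_0-r/2)$.
\end{proposition}

\begin{proof}
Relations \eqref{Y1}--\eqref{Y4} let us move the $e_k$ to the left and the $f_k$ to the right. So it suffices to treat the subalgebra generated by the $e_k$, the case of the $f_k$ being the same. Filter it by giving $e_k$ weight $k$. The associated graded algebra is a quotient of $U(\mathfrak l)$, where $\mathfrak l$ is the Lie algebra generated by the $e_k$ subject to \eqref{Y5} and to \eqref{Y3} for $a=e$ with $\sigma_2=\sigma_3=0$.

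Let $\mathfrak w$ be the Lie algebra with basis $e^a_k$, for $a\ge1$ and $k\ge0$, and bracket
\[
[e^a_i,e^b_j]=(aj-bi)\,e^{a+b}_{i+j-1}.
\]
Then $e_k\mapsto e^1_k$ defines a surjection $\mathfrak l\to\mathfrak w$ which takes $e_{a,k}$ to a nonzero multiple of $e^a_k$. It is enough to show that this map is injective.

We use induction on the number $n$ of generators in a bracket, identifying $\mathfrak l$ with $\mathfrak w$ in degrees below $n$. Fix $N\geq0$ and put $X_i=[e_i,e^{n-1}_{N-i}]\in\mathfrak l$ for $0\le i\le N$. We must show that all $X_i$ are multiples of $X_0$, and that $X_0=0$ if $N=0$.

For $n=2$ the third differences of $X_i$ vanish and $X_{N-i}=-X_i$. Hence $X_i$ is $N-2i$ times a fixed element.

For $n=3$, relation \eqref{Y5} says that $X_i+X_j+X_k=0$ when $i+j+k=N$. This gives $X_0=0$ if $N=0$. Otherwise it gives $X_i=X_0+i(X_1-X_0)$ and $3X_0+N(X_1-X_0)=0$.

Let $n\ge4$ and put $W_i=[e^2_i,e^{n-2}_{N-i}]$. For $i+j+k=N+1$ the Jacobi identity for $e_i,e_j,e^{n-2}_k$ reads
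\begin{equation}\label{eq:jac}
(j-i)W_{i+j-1}=(k-(n-2)j)X_i-(k-(n-2)i)X_j .
\end{equation}
Bracketing $[e_0,e^2_0]=0$ with $e^{n-3}_{N+1}$ gives $W_0=2X_0$. Then \eqref{eq:jac} with $(i,j)=(0,1)$ gives $NX_1=(N-n)X_0$. This settles $N=0$.

For $N\ge1$ work modulo $\C X_0$, so that $W_0\equiv X_1\equiv0$. Bracketing $2[e_0,e^2_1]+[e_1,e^2_0]=0$ with $e^{n-3}_N$ gives $NW_1\equiv0$. For $2\le l\le N$, the cases $(0,l)$ and $(1,l-1)$ of \eqref{eq:jac} give
\[
lW_{l-1}\equiv-(N+1-l)X_l,\qquad (l-2)W_{l-1}\equiv\text{a multiple of }X_{l-1}.
\]
So $X_2\equiv0$, and then $X_l\equiv0$ for all $l$ by induction.
\end{proof}

\subsection{Operators on multipartitions}
For a multipartition $\la$, let $2\la$ be obtained by doubling every row. For the box in row $i$ and column $j$ of component $a$ of $\la$, put
\[
\chi(\bx)=u_a+2(j-1)-(i-1).
\]
This box corresponds to a horizontal domino in $2\la$ with contents $\chi(\bx)$ and $\chi(\bx)+1$. So the function $\mathcal Y_\la=O_{2\la}$ has a simple zero at $\chi(\bx)$ for each addable box of $\la$, and a simple pole at $\chi(\bx)+1$ for each removable box. The values of $\chi$ on the addable and removable boxes are pairwise distinct. Adding a domino in \eqref{eq:Omu} gives
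\begin{equation}\label{eq:S}
\mathcal Y_{\la+\bx}(z)=\mathcal Y_\la(z)\,S(z-\chi(\bx)),\qquad S(z)=\frac{(z-2)(z+1)}{z(z-1)}.
\end{equation}
For an addable box with $\chi=\chi(\bx)$ define
\begin{equation}\label{eq:EF}
E(\la,\bx)=-\Res_{z=\chi+1}\mathcal Y_{\la+\bx}(z)=2\mathcal Y_\la(\chi+1),\qquad F(\la,\bx)=\Res_{z=\chi}\mathcal Y_\la(z)^{-1}.
\end{equation}
Let $V_r$ be the $\mathbb K$-vector space with basis $1_\la$ indexed by all $r$-multipartitions. Define
\begin{equation}\label{eq:ops}
\begin{split}
e_k1_\la&=\sum_{\bx\text{ addable}}\chi(\bx)^kE(\la,\bx)\,1_{\la+\bx},\\
f_k1_\la&=-\frac14\sum_{\bx\text{ removable}}\chi(\bx)^kF(\la-\bx,\bx)\,1_{\la-\bx}.
\end{split}
\end{equation}
Let $Z_r$, and hence the $\psi_k$, act diagonally by $O(z)1_\la=\mathcal Y_\la(z)1_\la$. Up to normalization these are the fixed point formulas of \cite{SV}, written as in \cite[Section 2.2]{BMZ}.

\begin{lemma}\label{lem:rels}
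These operators satisfy \eqref{Y1}--\eqref{Y4}. They satisfy \eqref{Y5} provided that $[e_0,[e_0,e_1]]=[f_0,[f_0,f_1]]=0$ on $V_r$.
\end{lemma}

\begin{proof}
Put $\Pi(z)=z^3+\sigma_2z-\sigma_3=(z-2)(z+1)^2$ and $\Psi_\la(z)=\mathcal Y_\la(z+1)/\mathcal Y_\la(z)$. We have $S(z+1)=S(-z)$ and
\[
\varphi(z):=\frac{S(-z)}{S(z)}=-\frac{\Pi(-z)}{\Pi(z)}=1+4z^{-3}+\cdots.
\]
By \eqref{eq:S}, $\Psi_{\la+\bx}(z)=\Psi_\la(z)\varphi(z-\chi(\bx))$. Comparing coefficients gives \eqref{Y2} and the cases $a=\psi$ of \eqref{Y3} and \eqref{Y4}.

Let $A,B$ be distinct addable boxes of $\la$, and put $z=\chi(B)-\chi(A)$. Then
\begin{equation}\label{eq:square}
E(\la+A,B)=S(-z)E(\la,B),\qquad F(\la+A,B)=S(z)^{-1}F(\la,B).
\end{equation}
A matrix entry of $R_{ij}(e,e)-\sigma_3(e_ie_j+e_je_i)$ is a sum over the orders $(A,B)$ in which two given boxes can be added. The summand is
\[
E(\la,A)E(\la+A,B)\,\Pi(\chi(B)-\chi(A))\,\big(\chi(A)^i\chi(B)^j+\chi(A)^j\chi(B)^i\big).
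\]
If both orders are possible, the two terms cancel by \eqref{eq:square}. Otherwise $\chi(B)-\chi(A)\in\{2,-1\}$ is a root of $\Pi$. The case $a=f$ of \eqref{Y4} is the same.

By \eqref{eq:square}, the operator $[e_i,f_j]$ is diagonal. By \eqref{eq:S} and \eqref{eq:EF}, the residue of $\Psi_\la$ at $\chi(\bx)$ is $\frac12E(\la,\bx)F(\la,\bx)$ for an addable box, and $-\frac12E(\la-\bx,\bx)F(\la-\bx,\bx)$ for a removable box. There are no other poles. So the eigenvalue of $[e_i,f_j]$ on $1_\la$ is half the sum of the residues of $z^{i+j}\Psi_\la(z)$. This proves \eqref{Y1}.

Finally, each matrix entry of the left side of \eqref{Y5} is the corresponding entry of $[a_0,[a_0,a_1]]$ times a symmetric polynomial in the three values of $\chi$.
\end{proof}

\begin{proposition}\label{prop:indep}
The standard monomials act on $V_r$ by operators which are linearly independent over $\C$.
\end{proposition}

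\begin{proof}
\emph{Level one.} Let $r=1$ and specialize $u_1$ to any complex number. Then $\psi_1=u_1/2$ is a scalar. We show that the standard monomials without $\psi_1$ are independent.

Identify $1_\la$ with $J_\la/\langle J_\la,J_\la\rangle$, where $J_\la$ is the Jack function with parameter $2$. For $i>0$ put $a_{-i}=p_i$ and $a_i=2i\,\partial/\partial p_i$. In Kerov's form \cite{Ke}, the Pieri rule states that
\[
a_{-1}J_\la=\sum_\bx F(\la,\bx)J_{\la+\bx},\qquad a_1J_\la=\sum_\bx E(\la-\bx,\bx)J_{\la-\bx}.
\]
Taking adjoints gives $e_0=a_{-1}$ and $f_0=-a_1/4$. The operator $D$ with eigenvalues $\sum_{\bx\in\la}\chi(\bx)$ is the Laplace--Beltrami operator \cite[Theorem 3.1]{St}, up to a multiple of the degree. It has the form
\[
D=\frac14\sum_{i,j>0}(a_{-i-j}a_ia_j+a_{-i}a_{-j}a_{i+j})+(\text{quadratic terms}).
\]
Moreover $e_k=(\ad D)^ke_0$ and $f_k=(-\ad D)^kf_0$.

A homogeneous operator on $\Sym$ is uniquely a sum, possibly infinite, of normally ordered monomials in the $a_i$. Say it has order $\le N$ if only monomials of length $\le N$ occur, and call the part of length $N$ its symbol. We view symbols as functions of a Laurent polynomial $a(\xi)=\sum_{i\ne0}a_i\xi^i$. By Wick's formula, orders add and symbols multiply. A commutator lowers the order by two, and its symbol is the Poisson bracket defined by $\{a_i,a_j\}=2i\delta_{i+j,0}$. The functions
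\[
w_{l,k}=\frac1{k+1}[\xi^l]\,a(\xi)^{k+1}
\]
satisfy $\{w_{l,k},w_{l',k'}\}=2(lk'-l'k)\,w_{l+l',k+k'-1}$ for $k+k'\ge1$. The symbol of $D$ is $w_{0,2}/4$. Hence $e_{a,k}$, $f_{a,k}$ and $\psi_{k+1}=[e_{k+1},f_0]$ have order $\le k+1$. Their symbols are nonzero multiples of $w_{-a,k}$, $w_{a,k}$ and $w_{0,k}$ respectively.

The $w_{l,k}$ with $(l,k)\ne(0,0)$ are algebraically independent. Indeed, at the point $a(\xi)=\xi^N$ we have $dw_{l,k}=da_{l-Nk}$. For any finite set of such pairs and large $N$, the indices $l-Nk$ are distinct and nonzero. This proves the claim at level one.

\emph{Any level.} Suppose that $\sum e_I\beta_{IJ}f_J$ acts by zero, with $\beta_{IJ}\in Z_r$ not all zero. We may assume that all terms change the number of boxes by the same amount $l$. Take matrix entries between multipartitions of the form $(\la,\emptyset,\dots,\emptyset)$. All intermediate multipartitions then have this form too.

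Put $g(z)=\prod_{a\ge2}(z-u_a)$. On such multipartitions, $\mathcal Y_\la(z)$, $E$ and $F$ are their level one values multiplied by $g(z)$, $g(\chi+1)$ and $g(\chi)^{-1}$ respectively. The substitution $O(z)\mapsto O(z)g(z)$ defines a homomorphism
\[
Z_r\longrightarrow Z_1[u_2,\dots,u_r]=\C[u_1,\dots,u_r][\psi_2,\psi_3,\dots].
\]
It is injective, as one sees by setting $u_2=\dots=u_r=0$. Let $N$ be the largest total degree in $u_2,\dots,u_r$ among the images of the $\beta_{IJ}$, and let $\beta'_{IJ}$ be their parts of degree $N$. Choose complex values of $u_1,\dots,u_r$, all nonzero, at which some $\beta'_{IJ}$ remains nonzero.

Now replace $u_a$ by $\kappa u_a$ for $a\ge2$, divide our matrix entries by $\kappa^Ng(0)^l$, and let $\kappa\to\infty$. Since $g(z)/g(0)\to1$ for fixed $z$, we get $\sum e_I\beta'_{IJ}f_J=0$ at level one. This contradicts the first part.
\end{proof}

\section{The strip algebra of $\H_r$}\label{sec:St}

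\subsection{Definitions and conventions}
Let $M$ be an object of a $\C$-linear left $\H_r$-module category. For a morphism $g$ of $\H_r$ we often write $g$ for $gM$. Given $m:\P\P M\to M$, define $m_a:\P^{2a}M\to M$ by $m_0=1$ and $m_a=m\circ\P\P m_{a-1}$.

\begin{definition}
The pair $(M,m)$ is a \emph{mirror} if
\begin{equation}\label{eq:mirror}
ms=m,\qquad mx_2=m(x_1+1),\qquad m_2s_2s_1=m_2s_2s_3,
\end{equation}
and the mate $\theta=(\Q m)(c\P):\P M\to\Q M$ is invertible.
\end{definition}

The third relation is equivalent to $m_2\tau_{\P\P}=m_2$, since $\tau_{\P\P}=s_2s_1s_3s_2$. We draw $M$ as a wall on the right, and $m$ as a \emph{vertex} on the wall at which two strands end. The first and third relations say that the two legs of a vertex may be exchanged, and so may two vertices. Thus $m_ab=m_a$ for $b\in B_a$.

Let $\mathcal M$ be the $\H_r$-module category freely generated by a mirror. Its objects are the $XM$, for words $X$. Its morphisms are generated over $\H_r$ by $m$ and an inverse of $\theta$, subject to \eqref{eq:mirror}.

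\begin{definition}
The \emph{strip algebra} is
\[
\St(\H_r)=\Big(\bigoplus_X\Hom_{\mathcal M}(XM,M)\otimes\Hom_{\mathcal M}(M,XM)\Big)\Big/\operatorname{Span}\{pg\otimes q-p\otimes gq\},
\]
where $g$ runs over the morphisms of $\H_r$. If $p\otimes q$ lies in the summand indexed by $X$, then
\[
(p\otimes q)(p'\otimes q')=(p\circ Xp')\otimes(Xq'\circ q).
\]
\end{definition}

The product is well defined by the interchange law. For any mirror $M$ in any module category, $\St(\H_r)$ acts on $\End(M)$ by
\begin{equation}\label{eq:action}
(p\otimes q)\cdot\phi=p\circ X\phi\circ q .
\end{equation}

Define a second kind of vertex, and the mates of both kinds, by
\begin{gather*}
\bar m=d'(\Q\theta^{-1}):\Q\Q M\to M,\\
m^*=(\Q\theta)c:M\to\Q\Q M,\qquad \bar m^*=(\P\theta^{-1})c':M\to\P\P M.
\end{gather*}
We define $\bar m_a$ in the same way as $m_a$, and write $m_a^*$ and $\bar m_a^*$ for their mates. The center $Z_r$ maps to $\St(\H_r)$ by $\beta\mapsto\beta\otimes1$. This gives elements $\psi_k$ of $\St(\H_r)$. We also put
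\begin{equation}\label{eq:gens}
e_k=mx_1^k\otimes\bar m^*,\qquad f_k=-\tfrac14\,\bar my_2^k\otimes m^* .
\end{equation}

To draw $p\otimes q$, place $p$ against the right wall of a strip and rotate $q$ so that it lies against the left wall. The product then becomes vertical stacking, and
\[
e_k=\begin{tikzpicture}[baseline=18pt]
\fill[blue!10] (0,0) rectangle (2.6,1.4);
\draw[blue,very thick] (0,0)--(0,1.4) (2.6,0)--(2.6,1.4);
\draw[thick,->] (0,.7) to[out=40,in=180] (1.3,1.1);
\draw[thick] (1.3,1.1) to[out=0,in=140] (2.6,.7);
\draw[thick,->] (0,.7) to[out=-40,in=180] (1.1,.3);
\draw[thick] (1.1,.3)--(1.5,.3) to[out=0,in=220] (2.6,.7);
\fill (1.5,.3) circle (2pt) node[above] {$\scriptstyle k$};
\end{tikzpicture}
\qquad\qquad
-4f_k=\begin{tikzpicture}[baseline=18pt]
\fill[blue!10] (0,0) rectangle (2.6,1.4);
\draw[blue,very thick] (0,0)--(0,1.4) (2.6,0)--(2.6,1.4);
\draw[thick,->] (2.6,.7) to[out=220,in=0] (1.3,.3);
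\draw[thick] (1.3,.3) to[out=180,in=-40] (0,.7);
\draw[thick,->] (2.6,.7) to[out=140,in=0] (1.5,1.1);
\draw[thick] (1.5,1.1)--(1.1,1.1) to[out=180,in=40] (0,.7);
\fill (1.1,1.1) circle (2pt) node[below] {$\scriptstyle k$};
\end{tikzpicture}\ .
\]

\subsection{Some diagrammatic lemmas}
We first show that the second kind of vertex obeys the same rules as the first.

\begin{lemma}\label{lem:bar}
For any mirror,
\begin{gather}
\bar m\bar s=\bar m,\qquad \bar my_1=\bar m(y_2+1),\qquad \bar m_2\bar s_2\bar s_1=\bar m_2\bar s_2\bar s_3,\label{eq:bar}\\
\bar m\circ\Q\Q m\circ\tau_{\Q\Q}=m\circ\P\P\bar m.\label{eq:mixed}
\end{gather}
\end{lemma}

\begin{proof}
The dot relation for $m$ says that $y\theta=\theta(x+1)$. So $\theta^{-1}y=(x+1)\theta^{-1}$, which is the dot relation for $\bar m$.

Next, $mx_1^js=mx_1^j$ for all $j$. This follows by induction from
\[
mx_1^js=mx_1^{j-1}(sx_2-1)=mx_1^{j-1}(x_2-1)=mx_1^j .
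\]
Hence the mate $k_j=(\Q\theta)(\Q x^j)c$ of $mx_1^j$ satisfies $\bar sk_j=k_j$.

Put $\Theta=(\Q\theta)\,t\,(\P\theta):\P\P M\to\Q\Q M$. It is obtained from $m_2s_2$ by bending the two outer legs upward. So the third relation in \eqref{eq:mirror} is equivalent to $\Theta s=\bar s\Theta$. In the same way, the third relation in \eqref{eq:bar} is equivalent to $\Theta'\bar s=s\Theta'$, where $\Theta'=(\P\theta^{-1})\,t'\,(\Q\theta^{-1})$.

By \eqref{eq:inv}, the map
\[
[\,\Theta\ \ k_0\ \cdots\ k_{r-1}\,]:\P\P M\oplus M^{\oplus r}\to\Q\Q M
\]
is invertible. So we may check identities after composing with $\Theta$ and with the $k_j$, for $j<r$. We have $\Theta'\Theta=1$ and $\Theta'k_j=0$. This gives $\Theta'\bar s=s\Theta'$. We also have $\bar m\Theta=d't(\P\theta)=0$, and therefore $\bar m\bar s\Theta=\bar m\Theta s=0$. Together with $\bar sk_j=k_j$, this gives $\bar m\bar s=\bar m$.

For \eqref{eq:mixed}, put $m^X=(Xm)\tau_X:\P\P XM\to XM$. Bending the outermost leg in $m_2\tau_{\P\P}=m_2$ gives $\theta\, m^{\P}=m^{\Q}(\P\P\theta)$. Hence $\theta^{-1}m^{\Q}=m^{\P}(\P\P\theta^{-1})$, and
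\[
\bar m\circ m^{\Q\Q}=d'\circ m^{\Q\P}\circ\P\P\Q\theta^{-1}=m\circ(d'\P\P)\tau_{\Q\P}\circ\P\P\Q\theta^{-1}.
\]
Up to isotopy, an upward strand crossing both legs of the cap $d'$ forms the composite $t't=1$. Thus $(d'\P\P)\tau_{\Q\P}=\P\P d'$, and \eqref{eq:mixed} follows.
\end{proof}

Put $v_{a,b}=m_a\circ\P^{2a}\bar m_b:\P^{2a}\Q^{2b}M\to M$. The next lemma says that two vertices joined by a strand cancel.

\begin{lemma}\label{lem:cancel}
Let $g$ be a morphism of $\H_r$ of the form \eqref{eq:cupform}.
\begin{enumerate}
\item If $g$ has target $\P^{2a}\Q^{2b}$, then $v_{a,b}\,g=v_{a-1,b-1}\,g'$ for a morphism $g'$ of $\H_r$.
\item If $g$ has target $\Q\Q\P\P$, then $\bar m\circ\Q\Q m\circ g$ comes from a morphism of $\H_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $B_a$ is transitive on $2a$ letters. By \eqref{eq:mirror} and \eqref{eq:bar}, we may therefore replace $w_1$ and $w_2$ by permutations which fix the ends of the cup. These can be absorbed in the lower part of the diagram. The cup now joins neighboring legs of two consecutive vertices. The dot relation moves its dots to the other leg of the vertex $m$. Finally,
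\[
m(\P\P\bar m)(\P c'\Q)=m(\P\theta^{-1})=d,\qquad \bar m(\Q\Q m)(\Q c\P)=\bar m(\Q\theta)=d'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:half}
The space $\Hom_{\mathcal M}(XM,M)$ is spanned by the morphisms $v_{a,b}\,g$ with $g\in\Hom_{\H_r}(X,\P^{2a}\Q^{2b})$.
\end{lemma}

\begin{proof}
We have $\theta^{-1}=(\P\bar m)(c'\Q)$. By the interchange law, the space is therefore spanned by morphisms of $\H_r$ followed by a sequence of vertices $m$ and $\bar m$. It remains to sort the vertices.

Let $\tau':\Q\Q\P\P\to\P\P\Q\Q$ be the block crossing built from $t'$. Since $1-tt'$ factors through $\id^{\oplus r}$, the morphism $1-\tau_{\Q\Q}\tau'$ is a sum of morphisms which factor through words of length two. Every matching from such a word to $\Q\Q\P\P$ has a cup. So Lemma \ref{lem:cancel}(2) and \eqref{eq:mixed} give
\[
\bar m\circ\Q\Q m=m\circ\P\P\bar m\circ\tau'+(\text{a morphism of }\H_r).
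\]
Now use induction on the number of vertices, and then on the number of pairs of vertices which are out of order.
\end{proof}

\subsection{$\St(\H_r)$ as a vector space}
For $h\in DH_{2a}$ put $\langle h\rangle=m_ah\otimes\bar m_a^*$. Let $\St^>[a,\le k]$ be the span of these elements for $h$ of degree at most $k$ in the dots. Let $\St^>$ be the sum of all these spaces. It is a subalgebra, graded by $a$ and filtered by $k$, since $\langle h\rangle\langle h'\rangle=\langle h\otimes h'\rangle$. Define $\St^<$ in the same way from the elements $\bar m_ah\otimes m_a^*$, where $h$ is made of downward dots and crossings.

\begin{lemma}\label{lem:tri}
We have $\St(\H_r)=\St^>\cdot Z_r\cdot\St^<$.
\end{lemma}

\begin{proof}
Taking mates identifies $\Hom_{\mathcal M}(M,XM)$ with $\Hom_{\mathcal M}(X^*M,M)$. The mate of $v_{b,a}$ is
\[
v^{a,b}=\P^{2a}m_b^*\circ\bar m_a^*:M\to\P^{2a}\Q^{2b}M.
\]
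By Lemma \ref{lem:half}, the strip algebra is spanned by the elements $v_{a,b}\,g\otimes v^{a',b'}$, where $g$ runs over a basis as in Theorem \ref{thm:basis}, multiplied by bubbles.

If the matching of $g$ has a cup, choose $g$ of the form \eqref{eq:cupform}. Then Lemma \ref{lem:cancel}(1) lowers the number of vertices. If it has a cap and no cup, choose $g$ of the rotated form, move it to the second tensor factor, and apply the same lemma to the mate.

By induction we may assume that there are no cups or caps. Then $(a,b)=(a',b')$. After moving the bubbles across the downward strands, $g$ is a sum of terms $h\otimes\beta\otimes h'$ with $\beta\in Z_r$. Such a term gives the product $\langle h\rangle\cdot\beta\cdot(\bar m_bh'\otimes m_b^*)$.
\end{proof}

Let $N(a,k)$ be the number of multisets of pairs $(a_i,k_i)$ with $a_i\ge1$, $k_i\ge0$, $\sum a_i=a$ and $\sum k_i\le k$.

\begin{lemma}\label{lem:bound}
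The associated graded algebra of $\St^>$ is commutative, and $\dim\St^>[a,\le k]\le N(a,k)$. The same holds for $\St^<$.
\end{lemma}

\begin{proof}
By \eqref{eq:mirror} and the mates of \eqref{eq:bar}, we have
\begin{equation}\label{eq:two}
\langle bh\rangle=\langle h\rangle=\langle hb\rangle,\qquad\langle\delta_ih\rangle=0=\langle h\delta_i\rangle,
\end{equation}
for $b\in B_a$ and $\delta_i=x_{2i}-x_{2i-1}-1$. The permutation exchanging two blocks of even sizes $2a$ and $2a'$ lies in $B_{a+a'}$. It conjugates $h\otimes h'$ to $h'\otimes h$ up to terms with fewer dots. This proves commutativity.

For $w\in S_{2a}$, the union of the standard matching and its image under $w$ is a union of cycles, of lengths $2a_1,\dots,2a_l$. These lengths determine the double coset $B_awB_a$ \cite[VII.2]{Mac}. So the double coset contains $w_{a_1}\otimes\dots\otimes w_{a_l}$, where $w_j\in S_{2j}$ is a fixed permutation giving a single cycle.

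Modulo terms with fewer dots, dots pass through crossings, and by \eqref{eq:two} they pass through vertices. So they move freely around each cycle. The associated graded algebra is therefore generated by the classes of the $\langle x_1^kw_a\rangle$, which gives the bound. The argument for $\St^<$ is identical.
\end{proof}

\subsection{A mirror for generic cyclotomic Hecke algebras}
In this subsection we work over $\mathbb K$. Put $M_n=\bigoplus_{|\la|=n}S^{2\la}$ and $M=\bigoplus_nM_n$.

\begin{proposition}\label{prop:exist}
The object $M$ has the structure of a mirror.
\end{proposition}

\begin{proof}
Define a function $\zeta:\mathbb K\to\mathbb K^\times$ by $\zeta(z)=(z-1)^2$ for $z\neq1$ and $\zeta(1)=1$. For a tableau $\mathsf t$ of shape $2\la$ and an addable box $\bx$ of $\la$, let $\mathsf t\bx$ be the tableau obtained by adding the corresponding domino. Define an $H^u_{2n}$-linear map $\iota:M_n\to M_{n+1}$ by
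\[
\iota(v_{\mathsf t})=\sum_{\bx}\Big(\prod_{\bx'\in\la}\zeta\big(\chi(\bx)-\chi(\bx')\big)\Big)v_{\mathsf t\bx},
\]
and let $m$ correspond to $\iota$ under Frobenius reciprocity. The first two relations in \eqref{eq:mirror} hold because the last two entries of $\mathsf t\bx$ are adjacent in a row.

For the third relation, let $s_1,s_2,s_3$ act on the last four entries. We must show that $(s_1-s_3)s_2$ kills the component of $\iota^2(v_{\mathsf t})$ in which two given boxes $A,B$ are added. Record the positions of the last four entries by a word in $A$ and $B$.

If $B$ is directly to the right of $A$, then all $s_i$ act by $1$. If $B$ is directly below $A$, the only words are $AABB$ and $ABAB$, and $s_1=s_3$ on both.

Otherwise both boxes are addable to $\la$. Then $z=\chi(B)-\chi(A)\notin\{0,\pm1\}$, and the component is a multiple of
\[
(z-1)^2\,AABB+(z+1)^2\,BBAA.
\]
By \eqref{eq:semi},
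\begin{align*}
(s_1-s_3)s_2\,AABB&=\frac z{z-1}(s_1-s_3)\,ABAB=\frac{z+1}{z-1}\,(BAAB-ABBA),\\
(s_1-s_3)s_2\,BBAA&=\frac z{z+1}(s_1-s_3)\,BABA=\frac{z-1}{z+1}\,(ABBA-BAAB).
\end{align*}
So the component is killed.

Both $\P M_n$ and $\Q M_{n+1}$ are the multiplicity free sum of the $S^\mu$, where $\mu$ has size $2n+1$ and exactly one odd row. The image of $\theta$ is the submodule generated by $\iota(M_n)$. It projects nontrivially to every summand because $\zeta$ never vanishes. So $\theta$ is surjective, and hence invertible.
\end{proof}

Identify $\bigoplus_n\End(M_n)$ with $V_r$, by letting $1_\la$ be the projection onto $S^{2\la}$.

\begin{proposition}\label{prop:act}
Under \eqref{eq:action}, the elements $e_k,f_k,\psi_k$ of $\St(\H_r)$ act on $V_r$ by the operators of the same names in Section \ref{sec:Y}.
\end{proposition}

\begin{proof}
For $\psi_k$ this follows from \eqref{eq:Omu}. The module $S^{2\nu}$ occurs in $\P\P S^{2\la}$ only if $\nu=\la+\bx$. In that case it occurs once, with $x_1=\chi(\bx)$ and $x_2=\chi(\bx)+1$. So $e_k$ acts as in \eqref{eq:ops}, with some coefficients $E'(\la,\bx)$ independent of $k$.

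To find them, observe that
\[
mx_2^k\bar m^*=m(\P\theta^{-1})(x^k\Q)c'=d(x^k\Q)c'=c_k .
\]
Evaluating on $S^{2\nu}$ and using \eqref{eq:bubbles} gives, for all $k$,
\[
\sum_{\bx\text{ removable}}(\chi(\bx)+1)^kE'(\nu-\bx,\bx)=-[z^{-k-1}]\,\mathcal Y_\nu(z).
\]
By partial fractions, $E'=E$.

Likewise $y_2=\chi(\bx)$ on the summand $S^{2\la}$ of $\Q\Q S^{2(\la+\bx)}$, and $\bar my_2^km^*=\tilde c_k$. So the coefficients $F'$ of $-4f_k$ satisfy
\[
\sum_{\bx\text{ addable}}\chi(\bx)^kF'(\la,\bx)=[z^{-k-1}]\,\mathcal Y_\la(z)^{-1}.
\]
Hence $F'=F$.
\end{proof}

\subsection{$\St(\H_r)$ as an algebra}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:bound}, commutators in $\St^>$ lower the filtration degree. Hence $e_{a,k}\in\St^>[a,\le k]$. So $\St^>[a,\le k]$ contains $N(a,k)$ of the ordered monomials $e_I$. These are independent by Propositions \ref{prop:indep} and \ref{prop:act}. By Lemma \ref{lem:bound} they form a basis. In the same way the $f_J$ form a basis of $\St^<$.

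By Lemma \ref{lem:tri}, the standard monomials span $\St(\H_r)$. By Proposition \ref{prop:indep} they form a basis, and the action on $V_r$ is faithful.

We have $[e_0,[e_0,e_1]]\in\St^>[3,\le-1]=0$, and similarly $[f_0,[f_0,f_1]]=0$. By Lemma \ref{lem:rels} and faithfulness, all the relations of $Y$ hold in $\St(\H_r)$. We obtain a homomorphism $Y/(\psi_0-r/2)\to\St(\H_r)$. It takes the spanning set of Proposition \ref{prop:Yspan} to a basis, so it is an isomorphism.
\end{proof}

\subsection{The cohomology of instanton spaces}
We now prove Theorem \ref{thm:geom}. Let $R=\C[\hbar,u_1,\dots,u_r]$. Define $\widetilde H_n$ and $\widetilde M_n$ over $R$ like $H_n^u$ and $M_n^u$, but with the relations $x_{i+1}s_i=s_ix_i+\hbar$ and $x_{2i}v=(x_{2i-1}+\hbar)v$. They are graded, with $x_i$, $u_a$ and $\hbar$ in degree one. Over the fraction field of $R$, rescaling by $\hbar$ returns us to the generic case above.

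\begin{lemma}\label{lem:free}
The $R$-module $\widetilde M_n$ is free of rank $r^n(2n-1)!!$, and its generic fiber is $\bigoplus_{|\la|=n}S^{2\la}$. For every $u\in\C^r$, the sum $\bigoplus_nM_n^u$ is a mirror.
\end{lemma}

\begin{proof}
Modulo terms of lower degree in the $x_i$, permutations permute the $x_i$, and $x_i^r=0$. So $\widetilde M_n$ is spanned by the $r^n(2n-1)!!$ elements
\begin{equation}\label{eq:span}
w\,x_1^{k_1}x_3^{k_2}\cdots x_{2n-1}^{k_n}v,\qquad0\le k_i<r,
\end{equation}
where $w$ runs over any set of representatives for $S_{2n}/B_n$.

In Proposition \ref{prop:exist}, the vector $\iota^n(1)$ satisfies \eqref{eq:Mn}. It has a nonzero component in each $S^{2\la}$, so it generates $M_n$. Since $\theta$ is invertible, $\dim M_{n+1}=r(2n+1)\dim M_n$, and hence $\dim M_n=r^n(2n-1)!!$. So the elements \eqref{eq:span} are independent, which proves the first statement.

The maps $M_n^u\to M_{n+1}^u$ given by $v\mapsto v$ define a morphism $m$ which satisfies \eqref{eq:mirror}. The representatives in \eqref{eq:span} can be chosen in $S_{2n-1}$, so $\theta$ is surjective. Its source and target have the same dimension in each degree.
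\end{proof}

Let $\mathcal P$ be the set of $r$-multipartitions of $n$. Regard $\la\in\mathcal P$ as a multiset of parts $a$, each with a color $i\in\{0,\dots,r-1\}$. Put
\[
\epsilon(\la)=\sum_{(a,i)\in\la}\big(a(r-1)-i\big),\qquad\delta(\la)=\sum_{(a,i)\in\la}(a-1).
\]

\begin{lemma}\label{lem:End}
The algebra $\mathcal E=\End_{\widetilde H_{2n}}(\widetilde M_n)$ is commutative. It is a graded free $R$-module, with basis in degrees $\epsilon(\la)$ for $\la\in\mathcal P$. Its formation commutes with specialization of $(\hbar,u)$.
\end{lemma}

\begin{proof}
Evaluation at $v$ identifies $\mathcal E$ with the space of $B_n$-invariant vectors killed by all $x_{2i}-x_{2i-1}-\hbar$. This is the kernel of a homogeneous map of graded free $R$-modules, and the same description holds after any specialization. The generic kernel is commutative of dimension $|\mathcal P|$, by Lemma \ref{lem:free}.

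At $\hbar=u=0$ the module is $\bigoplus_\pi A_\pi$. Here $\pi$ runs over the perfect matchings, and
\[
A_\pi=\C[x_1,\dots,x_{2n}]/\big(x_i^r,\ x_i-x_j\text{ for }\{i,j\}\in\pi\big).
\]
This is a graded Frobenius algebra with socle in degree $n(r-1)$. Let $I\subset A_\pi$ be the ideal generated by the $x_{2i}-x_{2i-1}$. Its annihilator is dual to $A_\pi/I$, equivariantly for the stabilizer of $\pi$ in $B_n$.

The quotient $A_\pi/I$ is a tensor product of copies of $\C[x]/(x^r)$, one for each cycle in the union of $\pi$ and the standard matching. The stabilizer acts on it through the full group of permutations of cycles of equal length. So the kernel at the origin has a basis indexed by $\mathcal P$, in degrees $\epsilon(\la)$.

The locus where the kernel has dimension greater than $|\mathcal P|$ is a closed cone which misses the origin. It is therefore empty, and our map has constant rank. Its kernel is then a graded direct summand which commutes with specialization.
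\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Put $\mathcal A=H_T^*(\mathfrak M(r,n))$, graded by half the cohomological degree. We use three known facts.
\begin{enumerate}
\item[(a)] $\mathcal A$ is a free $R$-module with basis in degrees $\sum_{(a,i)\in\la}(ra-1-i)=\epsilon(\la)+\delta(\la)$, for $\la\in\mathcal P$ \cite[Section 3]{NY}.
\item[(b)] The fixed locus of $(\C^*)^r$ is the disjoint union of the products $\prod_a\mathfrak M(1,n_a)$ with $\sum n_a=n$. The $T$-fixed points are isolated and indexed by $\mathcal P$. With suitable sign conventions, the tautological bundle has weights $u_a+(2(j-1)-(i-1))\hbar$ at $\la$, one for each box \cite{NY}.
\item[(c)] The Chern classes of the tautological bundle generate $\mathcal A$ over $R$. This follows from Kirwan surjectivity \cite{MN} and the graded Nakayama lemma.
\end{enumerate}

Restriction to the fixed points embeds $\mathcal A$ in $R^{\mathcal P}$. The eigenvalues on the summands $S^{2\la}$ embed $\mathcal E$ in $R^{\mathcal P}$; they lie in $R$ because they are integral over it. The central element $\sum_ix_i^k$ has eigenvalue $\sum(\chi^k+(\chi+\hbar)^k)$, where $\chi$ runs over the weights in (b). By (c) and induction on $k$, the image of the symmetric polynomials in $\mathcal E$ is exactly $\mathcal A$.

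Choose homogeneous bases, and let $\Delta_{\mathcal A}$ and $\Delta_{\mathcal E}$ be the determinants of the two embeddings. Then $\Delta_{\mathcal A}=\Delta_{\mathcal E}\Delta$, where $\Delta\neq0$ is the determinant of the inclusion $\mathcal A\subset\mathcal E$. By (a) and Lemma \ref{lem:End}, $\Delta$ is homogeneous of degree $\delta=\sum_\la\delta(\la)$.

We compare the powers of $\hbar$. At $\hbar=0$ with distinct $u_a$, the Hecke algebra is the semisimple algebra $(\C^r)^{\otimes2n}\rtimes S_{2n}$. So the corresponding fiber of $\mathcal E$ is semisimple. The discriminant $\Delta_{\mathcal E}^2$ of $\mathcal E$ does not vanish there, and hence $\hbar\nmid\Delta_{\mathcal E}$.

On the other hand, localize $R$ at the prime $(\hbar)$. By the localization theorem, restriction from $\mathcal A$ to the cohomology of the fixed locus of $(\C^*)^r$ becomes an isomorphism. By (b), and by (a) for $r=1$, the latter has a basis of $\C^*$-equivariant classes in degrees $\delta(\la)$. Such a class restricts at each $T$-fixed point to a constant times $\hbar^{\delta(\la)}$. So $\hbar^\delta$ divides $\Delta_{\mathcal A}$.

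It follows that $\Delta$ is a nonzero constant times $\hbar^\delta$. The inclusion $\mathcal A\subset\mathcal E$ therefore becomes an isomorphism at $\hbar=1$, for every $u$. Together with Lemmas \ref{lem:free} and \ref{lem:End}, this proves the theorem.
\end{proof}

\end{document}
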